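\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{figure}{section}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}

\title{Non-planarity of Markoff graphs mod $p$ by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of de Courcy-Ireland's theorem that the graph of non-zero solutions to $x^2+y^2+z^2=xyz$ modulo a prime $p$ is planar exactly when $p$ is 2, 3, or 7. For all other primes, a single construction produces a $K_{3,3}$ minor from a conic section and a symmetry of the equation. The proof needs no Euler characteristic, enumeration of short cycles, or computer calculation.
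\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. The vertices of the \emph{Markoff graph mod $p$} are the solutions $(x,y,z)\neq(0,0,0)$ in $\F_p^3$ of
\begin{equation}\label{eqn:markoff}
x^2+y^2+z^2=xyz.
\end{equation}
Each vertex is joined to its images under the three involutions
\begin{align*}
m_1(x,y,z)&=(yz-x,y,z),\\
m_2(x,y,z)&=(x,xz-y,z),\\
m_3(x,y,z)&=(x,y,xy-z).
\end{align*}
Loops have no effect on planarity, and we discard them. Our purpose is to give a simpler proof of the following result.

\begin{theorem}[de Courcy-Ireland, \cite{dCI}]\label{thm:main}
The primes $p$ with a planar Markoff graph are exactly $2$, $3$, and $7$.
\end{theorem}

The proof in \cite{dCI} rests on Euler's formula. It counts the vertices and loops, and finds all cycles of length at most 6 by solving the fixed-point equations of short words in the moves. The resulting inequalities miss $p=11$ and $p=13$, which are settled by two explicit copies of the complete bipartite graph $K_{3,3}$. To allow for a disconnected graph, the proof also uses the cage of Bourgain, Gamburd, and Sarnak \cite{BGS}, a bound for the totient function, and a computer check. A suggestion of Sawin recorded in \cite{dCI} offers a way around this last stage, but keeps the others.

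The constructions of $K_{3,3}$ in \cite{dCI} require $-1$ or $-7$ to be a non-zero square mod $p$. Satake and Yamasaki \cite{SY} extend them to a family, which for almost all $\kappa$ treats the surface $x^2+y^2+z^2=xyz+\kappa$ for a set of primes of density at least $13/16$. They also strengthen Theorem~\ref{thm:main} to the torus and the projective plane, with the help of a numerical verification of connectedness.

We give one construction that works for every prime other than 2, 3, and 7. Think of $z$ as a height. The maps
\[
\sigma(x,y,z)=(-x,-y,z),\qquad \tau(x,y,z)=(y,x,z)
\]
and their product $\sigma\tau$ are automorphisms of the graph that preserve height. At each height, one of the three can be carried out by alternating $m_1$ and $m_2$. Now take a long cycle in a vertical plane, and choose three of its heights that share the same symmetry $h$. At these heights, horizontal paths join the cycle to its image under $h$, like the rungs of a circular ladder. If $h$ acts at one of them as the half-turn of a horizontal cycle, then the ladder has a pair of crossed rungs, and this gives $K_{3,3}$.

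Several ingredients are known. The linear action on a plane $z=c$ and the conics of maximal order come from \cite{BGS}; see also \cite[Section 7]{dCI}. The expression of $\tau$ as an alternating word appears in \cite[proof of Theorem 1.5]{J}, where the argument is credited to Kingsbury-Neuschotz. Ma, Yang, and Yang \cite{MYY} use paths from a vertex to its sign changes to prove that the components are 2-connected. For $p\equiv1\bmod4$, our construction reduces to that of \cite[Section 10]{dCI}. The new steps are Proposition~\ref{prop:three} and its application to all $p\equiv3\bmod4$ beyond 7.

Section~\ref{sec:words} attaches a symmetry to each height, and Section~\ref{sec:three} builds the minor. Section~\ref{sec:proof} finds three suitable heights, and then treats the planar cases. Section~\ref{sec:examples} has examples, which are not needed for the proof. From graph theory, we use only the fact that a graph with a $K_{3,3}$ minor is not planar.

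\section{Alternating words as symmetries}\label{sec:words}

In this section and the next, $p\geq5$. The \emph{slice} $z=c$ is the subgraph induced by the vertices of height $c$. Its edges come from $m_1$ and $m_2$. We write $C(v)$ for the connected component of a vertex $v$ in this slice. The slices $x=c$ and $y=c$ are defined similarly, and are isomorphic to the slice $z=c$ by a permutation of the coordinates.

On the plane $z=c$, the maps $m_1,m_2,\sigma,\tau$ are linear in $(x,y)$. Since $m_2=\tau m_1\tau$, we have
\[
m_2m_1=R_c^2,\qquad\text{where}\quad R_c=\tau m_1=\begin{pmatrix}0&1\\-1&c\end{pmatrix}.
\]
Let $k(c)$ be the order of $R_c^2$. If $c=\zeta+\zeta^{-1}$ with $\zeta\in\F_{p^2}^\times$ and $\zeta\neq\pm1$, then $R_c$ has distinct eigenvalues $\zeta^{\pm1}$, so $k(c)$ is the order of $\zeta^2$.

Following \cite{BGS}, call $c$ \emph{hyperbolic} if $c^2-4$ is a non-zero square. Equivalently, $c=\zeta+\zeta^{-1}$ with $\zeta\in\F_p^\times\setminus\{\pm1\}$. There are $(p-3)/2$ hyperbolic values, and for each of them $k(c)$ divides $(p-1)/2$.

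\begin{lemma}\label{lem:word}
The alternating word $\cdots m_1m_2m_1$ of length $k(c)$ acts on the plane $z=c$ as an element $h_c$ of $\{\sigma,\tau,\sigma\tau\}$. In particular, $h_cv\in C(v)$ for every vertex $v$ of height $c$. Moreover, $k(-c)=k(c)$, and:
\begin{enumerate}
\item if $k(c)$ is even, then $h_c=h_{-c}=\sigma$;
\item if $k(c)$ is odd, then one of $h_c$ and $h_{-c}$ is $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $k=k(c)$. The word equals $\tau^kR_c^k$. The matrix $R_c^k$ has determinant 1 and square $I$, so it is $I$ or $-I=\sigma$. For even $k$ it is not $I$, because $R_c^2$ has order $k$. Finally, $R_{-c}$ is conjugate to $-R_c$ by $\operatorname{diag}(1,-1)$. Hence $k(-c)=k$ and $R_{-c}^k=(-1)^kR_c^k$, which gives (1) and (2).
\end{proof}

\begin{lemma}\label{lem:cycle}
Suppose $c$ is neither zero nor hyperbolic. Then each component of the slice $z=c$ is a cycle of length $2k(c)\geq4$, and $h_c$ takes each of its vertices to the opposite one.
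\end{lemma}

\begin{proof}
On the slice, (\ref{eqn:markoff}) reads
\[
(2x-cy)^2=(c^2-4)y^2-4c^2.
\]
At a fixed point of $m_1$ the left side vanishes, which would make $c$ zero or hyperbolic. The same holds for $m_2$. Every vertex therefore has two distinct neighbours in the slice, and the components are cycles whose edges alternate between $m_1$ and $m_2$.

The cycle through $v=(x,y)$ has length $2j$, where $j\geq1$ is least with $R_c^{2j}v=v$. Such a power also fixes $R_cv$, and
\[
\det(v,R_cv)=cxy-x^2-y^2=c^2\neq0.
\]
Thus $R_c^{2j}=I$ and $j=k(c)$. The word in Lemma~\ref{lem:word} goes halfway around the cycle.
\end{proof}

\section{Three heights and the main construction}\label{sec:three}

Let $A$ be a cycle in a slice $x=a$. Its edges alternate between $m_2$ and $m_3$, and the two ends of an $m_2$-edge have the same height. Once $x$ and $z$ are given, (\ref{eqn:markoff}) has at most two roots $y$. Therefore \emph{each height of $A$ is attained at exactly two vertices, which are joined by an $m_2$-edge}.

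\begin{proposition}\label{prop:three}
Let $u,v,w$ be vertices of $A$ at three different heights. Suppose that the height $c$ of $u$ is neither zero nor hyperbolic, and that $h=h_c$ satisfies
\begin{equation}\label{eqn:rungs}
hv\in C(v),\qquad hw\in C(w).
\end{equation}
Then the Markoff graph has a $K_{3,3}$ minor.
\end{proposition}

By Lemma~\ref{lem:word}, condition (\ref{eqn:rungs}) holds whenever the same symmetry is attached to all three heights.

\begin{proof}
Put $u'=m_2u$. Deleting $u$ and $u'$ from $A$ leaves a path. Cut this path at an $m_3$-edge between $v$ and $w$, to obtain paths $P\ni v$ and $P'\ni w$. They have no height in common, and neither has a vertex of height $c$. Exchanging the roles of $v$ and $w$ if necessary, we may assume that $P$ is adjacent to $u$ and $P'$ to $u'$. Define
\[
W=P\cup C(v)\cup hP,\qquad W'=P'\cup C(w)\cup hP'.
\]
Both are connected, by (\ref{eqn:rungs}). Since $h$ preserves height, $W$, $W'$, and $C(u)$ occupy disjoint sets of heights, so they are disjoint.

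Contract $W$ and $W'$ to single vertices, as in Figure~\ref{fig:minor}. As $h$ is an automorphism, $W$ is adjacent to $u$ and $hu$, while $W'$ is adjacent to $u'$ and $hu'$. The edge where we cut the path joins $W$ to $W'$. By Lemma~\ref{lem:cycle}, the vertices $u,u',hu,hu'$ are distinct and lie in this order on the cycle $C(u)$. The four arcs between them join each of $u,hu$ to each of $u',hu'$. We have found a subdivision of $K_{3,3}$ in the contracted graph, with parts $\{u,hu,W'\}$ and $\{u',hu',W\}$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\draw[thick] (0,0) circle (1.4);
\node[fill=white] (u) at (90:1.4) {$u$};
\node[fill=white] (up) at (0:1.4) {$u'$};
\node[fill=white] (hu) at (270:1.4) {$hu$};
\node[fill=white] (hup) at (180:1.4) {$hu'$};
\node[circle,draw,inner sep=2pt] (W) at (0,0) {$W$};
\node[circle,draw,inner sep=1pt] (Wp) at (0,-2.6) {$W'$};
\draw (u)--(W)--(hu);
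\draw (up) to[out=-45,in=0] (Wp);
\draw (hup) to[out=225,in=180] (Wp);
\draw[dashed] (W) to[bend left=50] (Wp);
\end{tikzpicture}
\caption{The minor in Proposition~\ref{prop:three}. The circle is $C(u)$, and the dashed edge is the edge of $A$ between $P$ and $P'$.}
\label{fig:minor}
\end{figure}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection*{Primes congruent to 1 mod 4}

Let $i^2=-1$ in $\F_p$. The matrix $R_2$ is unipotent and different from $I$, so it has order $p$. Hence $k(2)=p$ and $h_2=\tau$. The slice $x=2$ is given by $y-z=\pm2i$. It has $2p$ vertices, so it is a single cycle $A$ by Lemma~\ref{lem:cycle}. Take
\[
u=(2,2+2i,2),\qquad v=(2,2,2+2i),\qquad w=(2,2,2-2i).
\]
Since $\tau$ fixes $v$ and $w$, Proposition~\ref{prop:three} shows that the graph is not planar.

\subsection*{Primes congruent to 3 mod 4}

Let $p=4q-1\geq11$. Choose $\zeta\in\F_{p^2}^\times$ of order $p+1$ and put $a=\zeta+\zeta^{-1}$. Since $\zeta^p=\zeta^{-1}$, we have $a\in\F_p$. This value is neither zero nor hyperbolic, and $k(a)=(p+1)/2$. In terms of the norm $N$ from $\F_{p^2}$ to $\F_p$, the slice $x=a$ is given by
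\[
N(y-\zeta z)=y^2-ayz+z^2=-a^2.
\]
It has $p+1$ vertices, so it is again a single cycle $A$ by Lemma~\ref{lem:cycle}.

The cycle has $(p+1)/2$ heights. None is zero, because $-1$ is not a square. By the symmetry $(y,z)\mapsto(-y,-z)$, they form $q$ pairs $\pm c$. The hyperbolic values in $\F_p$ form only $q-1$ pairs, so at least one pair of heights is not hyperbolic. We need one more.

\begin{lemma}\label{lem:two}
If $p>11$, then at least two pairs of heights of $A$ are not hyperbolic.
\end{lemma}

\begin{proof}
Let $Q$ be the set of non-zero squares. Label each non-zero pair $\pm c$ by $t=a^2/c^2$, which is a bijection onto $Q$, and put $b=a^2/4$. The value $c$ is a height of $A$ exactly when $y^2-acy+a^2+c^2$ has two distinct roots in $\F_p$. The discriminant is $4c^2(b-1-t)$, whereas $c^2-4=(2c/a)^2(b-t)$. So the pairs of heights and the hyperbolic pairs are labelled, respectively, by
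\[
T=\{t\in Q: b-1-t\in Q\},\qquad H=\{t\in Q: b-t\in Q\}.
\]
We know that $|T|=q$ and $|H|=q-1$. If the lemma fails, then $H$ is $T$ with one element removed.

The set $H$ is preserved by $t\mapsto b-t$, and $T$ by $t\mapsto b-1-t$. Applying these in turn shows that $t-1\in T$ for every $t\in H$. Thus only one element of $T$ can lack a predecessor in $T$, and so
\[
T=\{t_0,t_0+1,\ldots,t_0+q-1\}
\]
for some $t_0$. The set $4T=\{4t_0,4t_0+4,\ldots,4t_0+p-3\}$ consists of squares, and it contains one of any four consecutive elements of $\F_p$. But $-T$ consists of $q\geq4$ consecutive non-squares, a contradiction.
\end{proof}

The last step is a crude form of the classical fact that runs of quadratic residues are short; see Brauer \cite{Br} for a much stronger bound.

Call a pair of heights $\pm c$ \emph{even} or \emph{odd} according to the parity of $k(c)$. Hyperbolic pairs are odd, because $(p-1)/2$ is odd.

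If there are at least two even pairs, then $A$ has four non-hyperbolic heights with $h_c=\sigma$. Proposition~\ref{prop:three} applies to any three of them.

Otherwise, we claim that there are three odd pairs, one of which is not hyperbolic. For $p>11$, there are at least $q-1\geq3$ odd pairs, and they include one of the two pairs from Lemma~\ref{lem:two}. For $p=11$, we have $\zeta^4-\zeta^2+1=0$, so $a^2=3$ and we may take $a=5$. The vertices $(5,1,1)$, $(5,-3,3)$, $(5,1,4)$ show that the pairs are $\pm1,\pm3,\pm4$. The last two are hyperbolic, hence odd. The first is not hyperbolic, and $k(1)=3$. This proves the claim.

By Lemma~\ref{lem:word}, each of these three pairs contains a height with $h_c=\tau$, and Proposition~\ref{prop:three} applies again. The graph is therefore non-planar for all $p\neq2,3,7$.

\subsection*{The planar cases}

For $p=2$ there are only four vertices, namely $(1,1,1)$ and the permutations of $(0,1,1)$. For $p=3$ there are none, since a non-zero triple has $x^2+y^2+z^2=0$ exactly when $xyz\neq0$.

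For $p=7$ there is a drawing in \cite[Figure 1.1]{dCI}, and the coordinates themselves provide another. No coordinate is $0$ or $\pm2$, because $-1$ is not a square. Represent the coordinates by the integers $\pm1,\pm3$, and draw the edges as straight segments in $\R^3$. If two coordinates are $\pm1$, then the equation for the third has a double root, equal to $3$ or $-3$. Hence every vertex and every edge lies in a face of the cube $[-3,3]^3$. The slice $z=3$ is the simple polygon with successive vertices
\[
(3,3),\ (-1,3),\ (-1,1),\ (-3,1),\ (-3,-3),\ (1,-3),\ (1,-1),\ (3,-1).
\]
The other five faces carry its images under permutations and double sign changes. Each polygon meets each side of its face in exactly one edge of the graph, which it shares with the polygon on the adjacent face. So the graph is drawn without crossings on the surface of the cube, and is planar. This completes the proof of Theorem~\ref{thm:main}. \qed

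\section{Examples}\label{sec:examples}

For $p=11$ and $a=5$, the heights with $h_c=\tau$ are $-1$, $-4$, and $3$. One can take $u=(5,-1,-1)$, $v=(5,-1,-4)$, and $w=(5,-4,3)$. In the coordinates $(x,y)$, the hexagon $C(u)$ and the paths from $v$ to $\tau v$ and from $w$ to $\tau w$ are
\begin{align*}
z=-1:&\quad (5,-1),\ (5,-4),\ (-1,-4),\ (-1,5),\ (-4,5),\ (-4,-1);\\
z=-4:&\quad (5,-1),\ (-1,-1),\ (-1,5);\\
z=3:&\quad (5,-4),\ (5,-3),\ (-3,-3),\ (-3,5),\ (-4,5).
\end{align*}

For $p=19$, neither $-1$ nor $-7$ is a square, and the copy of $K_{3,3}$ in \cite{dCI} came from a search. Here we may take $a=6$, with heights $\pm3,\pm4,\pm6,\pm8,\pm9$. Since $k(6)=k(8)=10$, the heights $6,-6,8$ give a minor with $h=\sigma$.

For $p=7$, the cycle $x=3$ has only the four heights $\pm1,\pm3$. The symmetry $\sigma$ occurs twice, and $\tau$ and $\sigma\tau$ once each. The construction falls one height short, as it must for a planar graph.

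\end{document}
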